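\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Stable}{Stable}
\DeclareMathOperator*{\colim}{colim}

\title{The special fiber of synthetic spectra\\ need not be Hovey's stable category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For a ring spectrum $E$ of Adams type, Pstr{\k a}gowski embeds the $C\tau$-modules in $\Syn_E$ into Hovey's stable category of $E_*E$-comodules. We show that this embedding is not always an equivalence, and we determine its image for every $E$: a dualizable comodule belongs to it exactly when the first obstruction to realizing that comodule is nilpotent.
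\end{abstract}

\section{Introduction}

This note determines the image of the fully faithful functor
\[
  \chi\co \Mod_{C\tau}(\Syn_E) \to \Stable_{E_*E}
\]
of \cite[\S4.5]{Pst}, which compares the special fiber of $E$-synthetic spectra with Hovey's stable category of comodules.

\begin{thm}
  \label{thm:main}
  The functor $\chi$ is not always an equivalence: it fails to be one for $E = KU \wedge \mb S/9$. More precisely, the following hold.
  \begin{enumerate}
  \item For every $E$ of Adams type, a dualizable comodule $V$ is in the image of $\chi$ if and only if its first realization obstruction $\theta_V \in \Ext^3_{E_*E}(\Sigma V, V)$ is nilpotent.
  \item If $E$ is connective, or if $E_*E$ is concentrated in even degrees, then $\chi$ is an equivalence.
  \item Let $R$ be a $p$-local Landweber exact ring spectrum of height $n \geq 1$, and let $k \geq 2$, with $k \geq 4$ if $p = 2$. For $E = R \wedge \mb S/p^k$, the functor $\chi$ is an equivalence if and only if $n = \infty$.
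  \end{enumerate}
\end{thm}

In general, the special fiber is the quotient of Hovey's category by the telescopes of the classes $\theta_V$ (Corollary~\ref{cor:quotient}).

The condition for $\chi$ to be an equivalence is called having \emph{plenty of finite projectives} in \cite{Pst}. It is verified there for Landweber exact $E$, where Hovey had shown that the spheres generate the stable category \cite[\S6]{Hov}, and the general case is left open. The motivic counterpart for $MU$ is a theorem of Gheorghe--Wang--Xu \cite{GWX}. Lawson \cite{Law} and Barkan--van Nigtevecht \cite{BvN} study a different question, namely whether the spheres generate $\Syn_E$. Our counterexample is not a failure of that property, since $\Syn_{KU \wedge \mb S/9}$ is cellular (Proposition~\ref{prop:cellular}).

The method for deciding particular cases is taken from Lawson \cite{Law}: break the homology of a spectrum into the contributions of Moore spectra, and then use the classification of finitely generated abelian groups. For connective $E$, this leads to a filtration of every dualizable comodule. For $R \wedge \mb S/p^k$, it constrains the Bockstein on the homology of any spectrum, and a periodic comodule built from Dold's acyclic complex \cite{Dol} violates the constraint. The class $\theta_V$ is the comodule version of the obstruction of Benson--Krause--Schwede \cite{BKS}. The idea of generating a category by cones of obstruction classes appears in the work of Lowen--Van den Bergh on deformed schemes \cite{LVdB}.

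All ring spectra below are homotopy associative and homotopy commutative. A \emph{finite projective} is a finite spectrum $P$ with $E_*P$ finitely generated and projective over $E_*$. We always assume that $E$ is of \emph{Adams type}, meaning a filtered colimit of finite projectives. (The universal coefficient condition usually included in this definition is automatic, because $E \wedge P$ is then a retract of a finite free $E$-module spectrum.) Comodules are graded, $\Sigma$ denotes their internal shift, and $[1]$ denotes the shift in their bounded derived category $D^b(E_*E)$.

\section{Dualizable comodules}

A comodule over a flat Hopf algebroid is dualizable exactly when its underlying module is finitely generated and projective \cite[1.3.4]{Hov}. We also need four other published results.
\begin{itemize}
\item[(A)] The category $\Stable_{E_*E}$ is compactly generated by the dualizable comodules. Its compact objects are identified with the thick subcategory of $D^b(E_*E)$ that these comodules generate. See \cite[\S6]{Hov}, \cite[\S4]{BHV} and \cite[\S3]{Pst}.
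\item[(B)] The objects $C\tau \otimes \nu P$, for $P$ finite projective, are compact generators of $\Mod_{C\tau}(\Syn_E)$. The functor $\chi$ is fully faithful, preserves colimits, and takes $C\tau \otimes \nu P$ to $E_*P$ \cite[\S4.5]{Pst}.
\item[(C)] Given finitely many elements of $E_*Y$, there is a map $P \to Y$ from a finite projective whose image in homology contains them \cite[III.13]{Ada}.
\item[(D)] For each injective comodule $I$ there is a spectrum $D_I$ with $E_*D_I \cong I$, such that $[Y, D_I] \to \Hom_{E_*E}(E_*Y, I)$ is bijective for all spectra $Y$ \cite[1.5]{Dev}.
\end{itemize}

Let $\cP \subset D^b(E_*E)$ be the thick subcategory generated by the $E_*P$ for $P$ finite projective. It is closed under $\Sigma^{\pm 1}$.

\begin{prop}
  \label{prop:reduction}
  A dualizable comodule is in the image of $\chi$ if and only if it is in $\cP$. The functor $\chi$ is an equivalence if and only if $\cP$ contains every dualizable comodule.
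\end{prop}

\begin{proof}
  By (B), the image is the localizing subcategory generated by the compact objects $E_*P$. A compact object lies in this subcategory exactly when it lies in the thick subcategory with the same generators \cite[2.2]{Nee}. Both statements now follow from (A).
\end{proof}

A \emph{presentation} of a comodule $V$ is a cofiber sequence of spectra $X \to Y \to Z$ together with an identification of $V$ with the image of $E_*X \to E_*Y$.

\begin{lem}
  \label{lem:presentation}
  Every comodule $V$ has a presentation. If $V$ is finitely generated over $E_*$, it is a quotient of $E_*P$ for a finite projective $P$. If $V$ is dualizable, it has a presentation by finite projectives.
\end{lem}

\begin{proof}
  Choose an exact sequence $0 \to V \to I \to J$ with $I$ and $J$ injective. By (D), the last map is induced by a map $D_I \to D_J$. If $F$ is its fiber, then $F \to D_I \to D_J$ presents $V$. We call this an \emph{injective presentation}.

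  If $V$ is finitely generated, then (C) gives a finite projective $P_0 \to F$ such that $E_*P_0 \to V$ is onto.

  Suppose that $V$ is dualizable. The kernel $K$ of $E_*P_0 \to V$ is then finitely generated and projective, and it is the image of the homology of the fiber of $P_0 \to D_I$. Applying (C) to that fiber gives a map $f\co P_1 \to P_0$ of finite projectives whose image in homology is $K$. Its cofiber $C$ fits into an exact sequence
  \[
    0 \to V \to E_*C \to \Sigma \ker(E_*f) \to 0.
  \]
  Since $K$ is projective, $\ker(E_*f)$ is a module summand of $E_*P_1$. Hence $C$ is finite projective, and $P_0 \to C \to \Sigma P_1$ presents $V$.
\end{proof}

\section{Obstruction classes}

A presentation $X \to Y \to Z$ of $V$ gives an exact sequence
\begin{equation}
  \label{eq:theta}
  0 \to V \to E_*Y \to E_*Z \to \Sigma E_*X \to \Sigma V \to 0.
\end{equation}
We write $\theta_V\co \Sigma V \to V[3]$ for its Yoneda class. We call $\theta_V$ \emph{nilpotent} if some iterate $\theta_V^r\co \Sigma^r V \to V[3r]$ is zero.

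\begin{prop}
  \label{prop:natural}
  The class $\theta_V$ does not depend on the presentation, and $\phi \circ \theta_V = \theta_W \circ \Sigma\phi$ for every comodule map $\phi\co V \to W$. If $V = E_*Y$ for a spectrum $Y$, then $\theta_V = 0$.
\end{prop}

\begin{proof}
  (cf.\ \cite{BKS}) Take any presentation $X \to Y \to Z$ of $V$ and an injective presentation $F \to D_I \to D_J$ of $W$. Extend $\phi$ to a map $E_*Y \to I$. The composite to $J$ factors through $E_*Y/V \subset E_*Z$, and so it extends to $E_*Z \to J$. By (D), these two extensions are induced by maps $Y \to D_I$ and $Z \to D_J$ forming a homotopy commutative square.

  Complete the square to a map of cofiber sequences. The resulting map of sequences \eqref{eq:theta} is $\phi$ on the left and $\Sigma\phi$ on the right. This proves the formula for these presentations, and the case where $\phi$ is the identity proves independence. Finally, $E_*Y$ is presented by $Y \to Y \to 0$, whose class is zero.
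\end{proof}

\begin{lem}
  \label{lem:ghost}
  For every spectrum $Y$ and every $\xi \in \Ext^s_{E_*E}(V, E_*Y)$, we have $\xi \circ \theta_V = 0$.
\end{lem}

\begin{proof}
  For $s = 0$ this follows from Proposition~\ref{prop:natural}. For $s > 0$, embed $E_*Y$ in an injective $I$, and let $Y'$ be the cofiber of the corresponding map $Y \to D_I$. The sequence $0 \to E_*Y \to I \to E_*Y' \to 0$ is exact. Thus $\xi$ is a class in $\Ext^{s-1}_{E_*E}(V, E_*Y')$ followed by the connecting map, and we conclude by induction on $s$.
\end{proof}

\begin{prop}
  \label{prop:criterion}
  For a dualizable comodule $V$, the following conditions are equivalent:
  \begin{itemize}
  \item $V$ is in $\cP$.
  \item $V$ is in the thick subcategory of $D^b(E_*E)$ generated by the $E_*Y$ for all spectra $Y$.
  \item $\theta_V$ is nilpotent.
  \end{itemize}
\end{prop}

\begin{proof}
  The first condition implies the second. Next, consider the homological functor on $D^b(E_*E)$ given by
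  \[
    N \mapsto \colim_r \Hom(\Sigma^r V[-3r], N),
  \]
  where the transition maps are precomposition with $\theta_V$. By Lemma~\ref{lem:ghost}, it vanishes on every $(E_*Y)[s]$. Under the second condition it therefore vanishes on $V$, and so a power of $\theta_V$ kills the identity of $V$.

  Finally, choose a presentation of $V$ by finite projectives. The three middle terms of \eqref{eq:theta} form a complex which lies in $\cP$ and is a fiber of $\theta_V$. By the octahedral axiom, the fiber of each $\theta_V^r$ lies in $\cP$. If $\theta_V^r = 0$, then $\Sigma^r V$ is a retract of that fiber, and so $V$ is in $\cP$.
\end{proof}

\begin{cor}
  \label{cor:even}
  If $E_*E$ is concentrated in even degrees, then every dualizable comodule is in $\cP$.
\end{cor}

\begin{proof}
  The category of comodules is the product of its even and odd parts. If $V$ lies in one part, then $\Sigma V$ lies in the other, and so $\Ext^3_{E_*E}(\Sigma V, V) = 0$.
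\end{proof}

\section{Connective ring spectra}

In this section $E$ is connective. The degree-zero part of its Hopf algebroid is then $(E_0, E_0 \otimes E_0)$. We analyze it using the idempotents from the proof of \cite[3.2]{Law}.

\begin{lem}
  \label{lem:core}
  For each prime $p$, the ring $(E_0)_{(p)}$ is either zero or faithfully flat over one of the rings $\mb Z_{(p)}$, $\mb Q$, $\mb Z/p^k$ or $\mb Q \times \mb Z/p^k$.
\end{lem}

\begin{proof}
  Write $E$ as a filtered colimit of finite projectives $P_\alpha$. Then $E_0$ is the colimit of the finitely generated groups $G_\alpha = H_0(P_\alpha; \mb Z)$. The $E_0$-module
  \[
    H_*(P_\alpha; E_0) \cong E_0 \otimes_{E_*} E_*P_\alpha
  \]
  is projective, as in \cite[2.3]{Law}. By the universal coefficient theorem it has $E_0 \otimes G_\alpha$ as a summand, and so this module is projective too.

  If no $G_\alpha$ has $p$-torsion, then $(E_0)_{(p)}$ is torsion-free. It is then either a $\mb Q$-algebra or faithfully flat over $\mb Z_{(p)}$.

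  Otherwise, let $k \geq 1$ be least such that $\mb Z/p^k$ is a summand of some $G_\alpha$. Then $E_0/p^k$ is projective over $E_0$. Hence the ideal $p^k E_0$ is generated by an idempotent, and
  \[
    E_0 \cong E_0[1/p] \times E_0/p^k.
  \]
  The first factor localizes at $p$ to a $\mb Q$-algebra. By the choice of $k$, each $G_\alpha/p^k$ is free over $\mb Z/p^k$. The second factor is therefore flat over $\mb Z/p^k$, and it is faithfully flat unless it is zero.
\end{proof}

\begin{lem}
  \label{lem:degreezero}
  Every dualizable $(E_0, E_0 \otimes E_0)$-comodule $N$ is a comodule retract of a finite sum of copies of $E_0$.
\end{lem}

\begin{proof}
  Each ring $\Lambda$ listed in Lemma~\ref{lem:core} satisfies $\Lambda \otimes \Lambda \cong \Lambda$. A $p$-local comodule is thus the same as a descent datum for the faithfully flat map $\Lambda \to (E_0)_{(p)}$, and taking primitives is an equivalence from such comodules to $\Lambda$-modules. Primitives commute with localization. Checking at each prime, we find that taking primitives is exact, and that every comodule is generated by its primitives.

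  In particular, there is a surjection of comodules $E_0^{\oplus r} \to N$. Since $N$ is dualizable, $\Hom_{E_0}(N, E_0^{\oplus r}) \to \Hom_{E_0}(N, N)$ is again a surjection of comodules. A primitive lift of the identity is the required section.
\end{proof}

\begin{prop}
  \label{prop:connective}
  Every dualizable $E_*E$-comodule $V$ has a finite filtration whose quotients are retracts of finite sums of shifts of $E_*$. In particular, $V$ is in $\cP$.
\end{prop}

\begin{proof}
  The projective $E_0$-module $\overline V = E_0 \otimes_{E_*} V$ is nonzero in finitely many degrees, and we induct on their number. If $\overline V = 0$, then $V = 0$. Otherwise, let $i$ be the bottom degree of $V$. Then $V_i = \overline V_i$, and the coaction makes $V_i$ a dualizable $(E_0, E_0 \otimes E_0)$-comodule.

  The comodule map $E_* \otimes_{E_0} V_i \to V$ becomes a split injection after applying $E_0 \otimes_{E_*} -$. By \cite[2.2]{Law}, it is therefore a split injection of $E_*$-modules. Its source has the stated form by Lemma~\ref{lem:degreezero}, and the inductive hypothesis applies to its cokernel.
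\end{proof}

\section{Moore spectra and Bocksteins}

Fix $m = p^k$ with $k \geq 2$. In this section, tensor products of complexes are taken over $\mb Z/m$ and totalized with direct sums. Put $c_i = p$ for $i$ even and $c_i = p^{k-1}$ for $i$ odd. Let $T$ be the complex of free $\mb Z/m$-modules with one generator $t_i$ in each degree $i \in \mb Z$, and with $\partial t_i = c_i t_{i-1}$. This complex is acyclic.

\begin{lem}
  \label{lem:dold}
  The complex $T \otimes T$ is not acyclic.
\end{lem}

\begin{proof}
  Since $c_{-i} = c_i$, we have
  \[
    \partial(t_i \otimes t_{-i}) = c_i \left(t_{i-1} \otimes t_{-i} + (-1)^i\, t_i \otimes t_{-i-1}\right).
  \]
  Choose signs $\epsilon_i$ recursively so that $\epsilon_{i-1} + (-1)^i \epsilon_i = 0$ for all $i$. The homomorphism $(T \otimes T)_{-1} \to \mb Z/m$ sending $t_i \otimes t_{-i-1}$ to $\epsilon_i$ then vanishes on boundaries. It is nonzero on $p^{k-1} t_0 \otimes t_{-1}$, which is a cycle because $p$ divides every $c_i$.
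\end{proof}

For an abelian group $G$, let $G[m]$ be its $m$-torsion subgroup. Let $B(G)$ be the complex $G[m] \to G/m$, in degrees $1$ and $0$, whose differential is inclusion followed by reduction. This is the mod-$m$ homology of the Moore spectrum of $G$ with its Bockstein. The next lemma says that every Bockstein complex is a sum of these. The splitting behind it is due to Araki--Toda \cite{AT}.

\begin{lem}
  \label{lem:moore}
  For every spectrum $X$, the groups $\pi_*(X \wedge \mb S/m)$ with their Bockstein $\beta$ form a complex isomorphic to $\bigoplus_i \Sigma^i B(\pi_i X)$.
\end{lem}

\begin{proof}
  By the definition of $\beta$, it suffices to split the sequences
  \[
    0 \to (\pi_i X)/m \to \pi_i(X \wedge \mb S/m) \to (\pi_{i-1} X)[m] \to 0.
  \]
  The last term has bounded exponent, and so it is a sum of cyclic groups. We must therefore lift each element of order $p^j \leq m$ to an element killed by $p^j$.

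  First lift it to $\pi_i(X \wedge \mb S/p^j)$. Then apply a map $\mb S/p^j \to \mb S/m$ of degree $1$ on the top cell and $p^{k-j}$ on the bottom cell. If $p^j \neq 2$, then $p^j$ kills the identity of $\mb S/p^j$, and we are done. Twice the identity of $\mb S/2$ factors through $\eta$ on the bottom cell, and this becomes null in $\mb S/m$ because $2^{k-1}\eta = 0$.
\end{proof}

\begin{prop}
  \label{prop:acyclic}
  For every spectrum $X$, the complex $(\pi_*(X \wedge \mb S/m), \beta) \otimes T$ is acyclic.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:moore}, we need only treat $B(G) \otimes T$. The functor $B$ preserves sums and filtered colimits, so we may assume that $G$ is infinite cyclic or cyclic of prime power order.

  If $G = \mb Z/p^j$ with $j < k$, then the differential of $B(G)$ is the identity of $G$, and $B(G)$ is contractible. In every other case $B(G)$ is a bounded complex of free $\mb Z/m$-modules, and tensoring with it preserves acyclicity.
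\end{proof}

\section{Periodic comodules}

Keep $m = p^k$ with $k \geq 2$, and assume that $k \geq 4$ if $p = 2$. Then $\mb S/m$ has a homotopy associative and commutative multiplication \cite{Oka}, and we fix any one.

Let $R$ be a $p$-local Landweber exact ring spectrum. By this we mean a ring spectrum under $BP$, with even homotopy, on whose coefficients $p, v_1, v_2, \dots$ acts as a regular sequence. Its \emph{height} is the supremum of those $n$ for which $R_*/(p, v_1, \dots, v_{n-1})$ is nonzero. Such an $R$ is of Adams type \cite[\S1.4]{Hov}, \cite[\S3.3]{Pst}, and $R_*R$ is even and flat over $R_*$.

Set $E = R \wedge \mb S/m$ and $\Gamma = R_*R/m$. Then $E_* = R_*/m$ is even, and it is free over $\mb Z/m$ in each degree. The module $E_*(\mb S/m)$ is free on the unit and the unique class $\sigma$ in degree $1$ lifting the top cell. If $R$ is the filtered colimit of finite $R$-projectives $P_\alpha$, then $E$ is the filtered colimit of the finite $E$-projectives $P_\alpha \wedge \mb S/m$. Thus $E$ is of Adams type.

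\begin{prop}
  \label{prop:pairs}
  The category of $E_*E$-comodules is isomorphic to the category of pairs $(V, Q)$, where $V$ is a $\Gamma$-comodule and $Q$ is a comodule endomorphism of degree $-1$ with $Q^2 = 0$. For every spectrum $Y$, the complex $(E_*Y, Q)$ is isomorphic to the Bockstein complex $(\pi_*(R \wedge Y \wedge \mb S/m), \beta)$.
\end{prop}

\begin{proof}
  The K\"unneth isomorphism gives
  \[
    E_*E \cong E_*R \otimes_{E_*} E_*(\mb S/m) = \Gamma \oplus \sigma\Gamma.
  \]
  The even part $\Gamma$ is the image of the map of Hopf algebroids $R_*R \to E_*E$. The top cell of $\mb S/m$ is primitive modulo the bottom cell, so $\Delta\sigma = 1 \otimes \sigma + x \otimes 1$ for some $x$. The counit $\varepsilon$ kills $\sigma$ for parity reasons. Applying $1 \otimes \varepsilon$ therefore shows that $x = \sigma$.

  Write a linear map $V \to E_*E \otimes_{E_*} V$ as $\psi = \psi' + \sigma\psi''$, where $\psi'$ and $\psi''$ take values in $\Gamma \otimes_{E_*} V$. Comparing coefficients, $\psi$ is a coaction exactly when $\psi'$ is a coaction and
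  \[
    (1 \otimes \psi')\psi'' = (\Delta \otimes 1)\psi'' = (1 \otimes \psi'')\psi', \qquad (1 \otimes \psi'')\psi'' = 0.
  \]
  Put $Q = (\varepsilon \otimes 1)\psi''$. Applying counits to these equations gives $\psi'' = \psi' Q = (1 \otimes Q)\psi'$ and $Q^2 = 0$. Conversely, those identities imply the displayed ones. This proves the first statement.

  The Bockstein is induced by a map of $R$-modules $\beta\co E \to \Sigma E$. It acts on $E_*Y$ as $(\lambda \otimes 1)\psi$, where $\lambda\co E_*E \to E_{*-1}$ is induced by $\beta \wedge 1$ followed by multiplication. The map $\lambda$ vanishes on $\Gamma$ by parity, and $R$-linearity gives $\lambda(\sigma\gamma) = \lambda(\sigma)\varepsilon(\gamma)$ for $\gamma \in \Gamma$. Hence $\beta = \lambda(\sigma) Q$.

  For $Y = \mb S/m$, the map $\beta\co E_1 Y \to E_0 Y$ is a bijection between free $E_0$-modules of rank one. It follows that $\lambda(\sigma)$ is a unit. Multiplication by $\lambda(\sigma)^{i}$ in degree $i$ is then an isomorphism $(E_*Y, \beta) \to (E_*Y, Q)$ for every $Y$.
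\end{proof}

For an $E_*E$-comodule $V$, define
\[
  h(V) = H_*\bigl((V, Q) \otimes_{\mb Z/m} T\bigr).
\]

\begin{cor}
  \label{cor:detect}
  If a comodule $V$ is in $\cP$, then $h(V) = 0$.
\end{cor}

\begin{proof}
  The terms of $T$ are free, so $V \mapsto (V, Q) \otimes T$ is an exact functor from comodules to chain complexes. Totalizing bounded complexes extends it to an exact functor $D^b(E_*E) \to D(\mb Z/m)$. Its kernel is thick, and it contains every $E_*Y$ by Propositions~\ref{prop:acyclic} and~\ref{prop:pairs}.
\end{proof}

\begin{prop}
  \label{prop:example}
  If $R$ has height $n$ with $1 \leq n < \infty$, then $h$ is nonzero on some dualizable comodule.
\end{prop}

\begin{proof}
  The element $v_j$ is invariant modulo $(p, v_1, \dots, v_{j-1})$. By taking successively large powers of $p$ as exponents, we can therefore find an invariant ideal
  \[
    J = (p^k, v_1^{i_1}, \dots, v_{n-1}^{i_{n-1}}) \subset R_*
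  \]
  and a power $v = v_n^{i_n}$ which is invariant modulo $J$. Let $W = R_*/J$. Because $R$ has height $n$, the ring $W$ is nonzero and $v$ is a unit in it. Multiplication by $v$ is thus a $\Gamma$-comodule automorphism of $W$, of some even degree $d > 0$.

  The Koszul complex on $v_1^{i_1}, \dots, v_{n-1}^{i_{n-1}}$ is a finite resolution of $W$ by finitely generated free $E_*$-modules. In particular, $W_0$ has finite projective dimension over the self-injective local ring $\mb Z/m$. It is therefore a nonzero free $\mb Z/m$-module.

  Let $V$ be the $\Gamma$-comodule $W e_0 \oplus \dots \oplus W e_{d-1}$, where $e_i$ is primitive of degree $i$. Define
  \[
    Q(w e_i) = c_i\, w e_{i-1} \quad (0 < i < d), \qquad Q(w e_0) = c_0\, v^{-1} w e_{d-1}.
  \]
  This is a comodule map of degree $-1$. Since $d$ is even, cyclically adjacent coefficients have product $m$, and so $Q^2 = 0$. By Proposition~\ref{prop:pairs}, $V$ is an $E_*E$-comodule. The map
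  \[
    W_0 \otimes T \to (V, Q), \qquad w \otimes t_{ad+i} \mapsto v^a w e_i \quad (a \in \mb Z,\ 0 \leq i < d)
  \]
  is the inclusion of a direct summand of complexes. A complement is the sum of the $W_j e_i$ with $j$ not divisible by $d$. Lemma~\ref{lem:dold} now shows that $h(V) \neq 0$.

  If $n = 1$, then $V$ is already dualizable. In general, $V$ has a resolution of length $n-1$ by finitely generated projective $E_*$-modules. By Schanuel's lemma, we can apply Lemma~\ref{lem:presentation} repeatedly to get an exact sequence of comodules
  \[
    0 \to V' \to E_*P_{n-2} \to \dots \to E_*P_0 \to V \to 0
  \]
  with each $P_i$ finite projective and $V'$ dualizable. Since $h(E_*P_i) = 0$, the group $h(V')$ is a shift of $h(V)$.
\end{proof}

\begin{rmk}
  For $E = KU \wedge \mb S/9$ we have $E_* = \mb Z/9[u^{\pm 1}]$, and $u^6$ is primitive. The comodule can be taken to be free on $e_0, \dots, e_{11}$, with $Qe_i = 3e_{i-1}$ for $i > 0$ and $Qe_0 = 3u^{-6}e_{11}$.
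\end{rmk}

\section{The special fiber}

It remains to assemble these results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Proposition~\ref{prop:reduction} turns each assertion into one about $\cP$. Part (1) is then Proposition~\ref{prop:criterion}, and part (2) consists of Proposition~\ref{prop:connective} and Corollary~\ref{cor:even}.

  For part (3), suppose first that $n$ is finite. By Corollary~\ref{cor:detect}, the dualizable comodule of Proposition~\ref{prop:example} is not in $\cP$, and so $\chi$ is not an equivalence. Taking $R = KU_{(3)}$ and $m = 9$ gives the stated example.

  Now suppose that $n = \infty$. Hovey and Strickland prove that $R_* \otimes_{BP_*} -$ is then an equivalence from $BP_*BP$-comodules to $R_*R$-comodules \cite[\S4]{HS}. It restricts to a symmetric monoidal equivalence between the categories of comodules over the mod-$m$ Hopf algebroids. By Proposition~\ref{prop:pairs}, the comodule categories of $BP \wedge \mb S/m$ and of $E$ are therefore equivalent, compatibly with units, shifts and dualizability. The spectrum $BP \wedge \mb S/m$ is connective. Hence every dualizable $E_*E$-comodule has a filtration as in Proposition~\ref{prop:connective}, and lies in $\cP$.
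\end{proof}

For a dualizable comodule $V$, let $\theta^{-1}V$ be the colimit in $\Stable_{E_*E}$ of the sequence $V \to \Sigma^{-1}V[3] \to \Sigma^{-2}V[6] \to \cdots$ defined by $\theta_V$.

\begin{cor}
  \label{cor:quotient}
  For every $E$ of Adams type, the right adjoint $\chi_*$ of $\chi$ identifies $\Mod_{C\tau}(\Syn_E)$ with the quotient of $\Stable_{E_*E}$ by the localizing subcategory generated by the objects $\theta^{-1}V$.
\end{cor}

\begin{proof}
  Since $\chi$ is fully faithful, $\chi_*$ is the quotient by its kernel. It preserves colimits, because $\chi$ takes compact generators to compact objects. We must identify the kernel.

  The Spanier--Whitehead dual of a finite projective is finite projective, with dual homology. Dualizing a presentation of $V$ by finite projectives therefore shows that the dual of $\theta_V$ is $\theta_{V^\vee}$, up to shift and sign. By the dual of Lemma~\ref{lem:ghost}, for $P$ finite projective, any map from a shift of $E_*P$ to a term of the telescope becomes zero in the next term. Thus $\chi_*(\theta^{-1}V) = 0$.

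  The fiber of $V \to \theta^{-1}V$ is a colimit of objects of $\cP$, by the proof of Proposition~\ref{prop:criterion}, and so it is in the image of $\chi$. Consequently $\theta^{-1}V$ is the cofiber of the counit $\chi\chi_* V \to V$. The cofiber of the counit is a colimit-preserving retraction onto the kernel of $\chi_*$. It therefore takes the generators $V$ to generators of that kernel.
\end{proof}

The failure of $\chi$ to be an equivalence can occur even when the spheres generate $\Syn_E$.

\begin{prop}
  \label{prop:cellular}
  If $p$ is odd and $m = p^k$ with $k \geq 2$, then $\Syn_E$ is cellular for $E = KU \wedge \mb S/m$.
\end{prop}

\begin{proof}
  Let $R = KU_{(p)}$. We first show that the shifts of $E_*$ generate $\cP$. For $P$ finite projective, the image of $R_*P$ in $E_*P$ is a subcomodule, and $Q$ vanishes on it and on the quotient. Both are free over $\mb Z/m$, by the splitting in Lemma~\ref{lem:moore}, and hence are dualizable. It is thus enough to treat a dualizable comodule $W$ with $Q = 0$, which we may take to be even.

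  By Lemma~\ref{lem:presentation}, there is an exact sequence $0 \to L_1 \to L_0 \to W \to 0$ of $R_*R$-comodules with $L_0$ dualizable. The comodule $L_1$ is finitely generated and torsion-free, so it is dualizable too. Reducing mod $m$ gives an exact sequence
  \[
    0 \to W \to L_1/m \to L_0/m \to W \to 0
  \]
  of $\Gamma$-comodules. The ring $\Gamma_0$ consists of the continuous functions $\mb Z_p^\times \to \mb Z/m$ \cite{AHS}, and so the class of this sequence lies in $H^2(\mb Z_p^\times; \Hom(W_0, W_0))$. This group is zero for $p$ odd. Therefore $W$ is a retract of the complex $L_1/m \to L_0/m$ in the derived category. By \cite[\S6]{Hov}, each $L_i$ is in the thick subcategory generated by the shifts of $R_*$. Derived reduction mod $m$ then puts $L_i/m$, and hence $W$, in the thick subcategory generated by the shifts of $E_*$.

  By (B), the objects $C\tau \otimes S^{i,j}$ now generate $\Mod_{C\tau}(\Syn_E)$. If a synthetic spectrum $X$ has trivial bigraded homotopy groups, it follows that $C\tau \otimes X = 0$. Then $X$ is $\tau$-invertible, so it corresponds to a spectrum with trivial homotopy groups \cite[\S4.4]{Pst} and is zero.
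\end{proof}

\begin{rmk}
  For $p$ odd and $k \geq r+1$, Burklund constructs an $\mb E_r$-ring structure on $\mb S/p^k$ \cite{Bur}. Our argument allows any commutative and associative multiplication on the Moore spectrum. The spectra $KU \wedge \mb S/p^k$ therefore include $\mb E_r$-rings, for every finite $r$, for which $\chi$ is not an equivalence. We do not know whether there is such an $\mb E_\infty$-ring.
\end{rmk}

\end{document}
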